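\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Faster parallel computation of stable matchings\\ with substitutable preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\Box$\medskip}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds a stable matching in any two-sided market with substitutable and size monotone choice functions in $O(\sqrt m\log m)$ rounds of queries, where $m$ is the number of contracts. It also produces a description of all stable matchings. Deferred acceptance needs $\Theta(m)$ rounds in the worst case, and to our knowledge no sublinear bound was known in this generality. We prove that $\Omega((m/\log m)^{1/3})$ rounds are necessary, and that without size monotonicity $\Omega(m/\log m)$ rounds are necessary. The algorithm extends to a $\frac32$-approximation of the largest stable matching with ties under arbitrary matroid constraints.
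\end{abstract}

\section{Introduction}

This paper concerns the general two-sided form of the stable matching problem, also called {\bf matching with contracts}. An instance consists of two sides $U$ and $W$, a set $E$ of $m$ contracts and two {\bf choice functions} $C_U$ and $C_W$. From an offered set $A\subseteq E$, side $v$ keeps $C_v(A)\subseteq A$ and rejects the rest. If a side consists of many agents, then its choice is the union of their choices. A choice function $C$ is {\bf substitutable} if $A\subseteq B$ implies $A\setminus C(A)\subseteq B\setminus C(B)$. It is {\bf size monotone}, or obeys the law of aggregate demand, if $A\subseteq B$ implies $|C(A)|\le|C(B)|$. We assume both properties unless we say otherwise. A contract $e\notin M$ {\bf blocks} a set $M$ if $e\in C_U(M+e)\cap C_W(M+e)$. A set $M$ is a {\bf stable matching} if $C_U(M)=C_W(M)=M$ and no contract blocks it. We write $n=|C_U(E)|+|C_W(E)|$ for the total capacity of the market. Stable marriage, the Hospitals-Residents problem, stable $b$-matchings and their versions with matroid constraints are all special cases.

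The deferred acceptance algorithm finds a stable matching in every such instance \cite{GS,Fleiner,HM}. Even if all available proposals are made simultaneously, it can take $\Theta(m)$ rounds, since each rejection may cause just one new proposal. We ask whether this chain of rejections has to be followed step by step. An algorithm accesses the choice functions by queries. A {\bf round} is a batch of polynomially many queries that depend only on the answers from earlier rounds.

\medskip
\noindent{\bf Previous results}
For explicit preference lists, deferred acceptance runs in sequential time $O(m)$. If the lists contain ties, then finding a largest stable matching is $NP$-hard \cite{Manlove}. McDermid \cite{McDermid} gave a $\frac32$-approximation, Paluch \cite{Paluch} and Kir\'aly \cite{Kiraly} obtained this ratio in linear time, and Cs\'aji, Kir\'aly and Yokoi \cite{CKY} extended it to matroids. These algorithms are all variants of deferred acceptance.

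The parallel complexity of stable matching is one of the open problems in the book of Gusfield and Irving \cite{GI}. Stable marriage is complete for comparator circuits \cite{MS,CFL} and is not known to be in $NC$. The closest earlier work is that of Feder, Megiddo and Plotkin \cite{FMP}, who solve it in parallel time $\sqrt m\,(\log m)^{O(1)}$. They apply an interior point method to a linear program written down from the preference lists. For choice functions given by queries we know of no bound better than the $O(m)$ rounds of deferred acceptance. Much faster algorithms for stable marriage exist if some blocking pairs are tolerated \cite{FKPS,OR,CC}. Sequential algorithms that describe all stable matchings were given, in increasingly general settings, in \cite{IL,Feder,FZ}, and the effect of a small change of preferences on this description was studied in \cite{GMRV}.

\medskip
\noindent{\bf Our results}
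We show that deferred acceptance admits a quadratic parallel speedup in every market with substitutable and size monotone choice functions. Our algorithm uses
\[
O\bigl(\min\{\sqrt m\log m,\; n\log^2 m\}\bigr)
\]
rounds (Theorem~\ref{thm:market}). It returns the same matching as deferred acceptance, together with a description of all stable matchings. It is deterministic and combinatorial, and the computation between two rounds is in $NC$. Hence it runs in parallel time $\sqrt m\,(\log m)^{O(1)}$ whenever the choice functions can be evaluated in $NC$.

We also prove two unconditional lower bounds. Every randomized algorithm needs $\Omega((m/\log m)^{1/3})$ rounds, even if each agent has only a ranking and at most three quotas (Theorem~\ref{thm:lower}). If size monotonicity is dropped, then $\Omega(m/\log m)$ rounds are needed (Theorem~\ref{thm:nolad}). Thus the law of aggregate demand is what makes a polynomial speedup possible. Finally, we obtain a $\frac32$-approximation for preferences with ties and matroid constraints within the number of rounds stated above (Theorem~\ref{thm:ties}).

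The algorithm first passes through the whole market while tolerating about $\sqrt m$ unresolved proposals at a time. It then removes these errors one by one. A single error can start a chain of $\Theta(m)$ rejections. The main step is to show that its effect on {\em all} stable matchings can nevertheless be computed in $O(\log m)$ rounds.

We do not close the gap between the exponents $\frac13$ and $\frac12$. For stable marriage with explicit lists we only recover the bound of \cite{FMP}, up to logarithmic factors. The number of queries is a polynomial of large degree, which we have not tried to reduce.

\section{Algorithm}

We start from the known formulation of stability by fixed points \cite{Adachi,Fleiner,HM}. Let $\Omega_0$ be the disjoint union of two copies of $E$. We write its subsets as pairs $(B,R)$, and think of $B$ as the contracts offered to $W$ and of $R$ as those rejected by $W$. Define
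\[
F(B,R)=\bigl(R\cup C_U(E\setminus R),\; B\setminus C_W(B)\bigr).
\]
By substitutability $F$ is monotone with respect to inclusion. Iterating $F$ from the empty set is deferred acceptance with $U$ proposing, and it ends in the least fixed point. Substitutability and size monotonicity together imply that
\begin{equation}\label{irc}
C(A')\subseteq A\subseteq A' \quad\Longrightarrow\quad C(A)=C(A').
\end{equation}

\begin{fact}\label{fixed}
The stable matchings are exactly the sets $B\setminus R$, where $(B,R)$ is a fixed point of $F$.
\end{fact}

\begin{proof}
If $(B,R)$ is fixed, then $M=B\setminus R$ equals both $C_W(B)$ and $C_U(E\setminus R)$. Every contract lies in $B$ or in $E\setminus R$, so $M$ is stable by (\ref{irc}). Conversely, let $M$ be stable. Put $R=\{e\notin M: e\notin C_W(M+e)\}$ and $B=M\cup R$. Every $e\notin B$ is rejected by $U$ from $M+e$. Substitutability gives $C_W(B)\subseteq M$ and $C_U(E\setminus R)\subseteq M$, and by size monotonicity both inclusions are equalities. Hence $(B,R)$ is fixed.
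\end{proof}

We call a map $f:2^\Omega\to2^\Omega$ {\bf conservative} if it is monotone and $|f(Y)|=|Y|$ for every $Y$. We make $F$ conservative by padding. Let $p=|C_U(E)|$. Let $K$ be a list of the $p$ elements of $F(\emptyset)$ followed by the $n-p$ elements of $\Omega_0\setminus F(\Omega_0)$, and let $\Gamma$ be a list of $n$ new elements. We write $K[j]$ and $\Gamma[j]$ for the first $j$ elements of these lists. For $Y=(B,R)$ let
\[
\ell(Y)=|Y|+p-|F(Y)|=p-|C_U(E\setminus R)|+|C_W(B)|.
\]
By size monotonicity $\ell$ is nondecreasing and takes values between $0$ and $n$. On $\Omega=\Omega_0\cup\Gamma$ define
\begin{equation}\label{pad}
f(Y\cup S)=\bigl(F(Y)\setminus F(\emptyset)\bigr)\cup K[\,|S|\,]\cup\Gamma[\ell(Y)]
\qquad(Y\subseteq\Omega_0,\ S\subseteq\Gamma).
\end{equation}
The three parts are disjoint and monotone, and their sizes add up to $|Y|+|S|$. So $f$ is conservative. Moreover $f(Y\cup\Gamma[p])=F(Y)\cup\Gamma[\ell(Y)]$, and $F(Y)=Y$ implies $\ell(Y)=p$. Therefore $Y$ is a fixed point of $F$ if and only if $Y\cup\Gamma[p]$ is a fixed point of $f$.

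From now on $f$ is an arbitrary conservative map on a set $\Omega$ of size $N$, and we use the following terminology. The {\bf defect} of a set $Y$ is the vector $\partial Y=\one_{f(Y)}-\one_Y$. We write
\[
d(Y)=|f(Y)\setminus Y|=|Y\setminus f(Y)|.
\]
A {\bf sweep} is an ordering of $\Omega$. If its prefixes are $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_N=\Omega$, then its {\bf width} is $\max_i d(Z_i)$.

Families of sets will be stored as systems of implications. We add two symbols $\top$ and $\bot$, and agree that every set contains $\top$ and omits $\bot$. A set {\bf violates} the implication $b\to a$ if it contains $b$ and omits $a$. A {\bf description} of a family $\cF\subseteq2^\Omega$ is a set of implications such that $\cF$ consists exactly of the sets that violate none of them. A family that has a description is closed under union and intersection.

The algorithm is given a sweep $Z_0,\dots,Z_N$ of width at most $g\ge1$ and cuts $f$ into smaller maps along it. For $i<j$ let
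\[
\Omega_{ij}=Z_j\setminus Z_i,\qquad \Omega'_{ij}=f(Z_j)\setminus f(Z_i).
\]
These sets have the same size. Fix a bijection $\beta_{ij}:\Omega'_{ij}\to\Omega_{ij}$ that is the identity on their intersection, and define a conservative map on $\Omega_{ij}$ by
\[
f_{ij}(Y)=\beta_{ij}\bigl(f(Z_i\cup Y)\setminus f(Z_i)\bigr).
\]
Note that $f_{0N}=f$. We halve the interval $[0,N]$ repeatedly until intervals of length one remain. This gives a binary tree of depth $\lceil\log_2N\rceil$, whose nodes we call {\bf blocks}. If a block $[i,j]$ is split at $k$, then $\beta=\beta_{ik}\cup\beta_{kj}$ is a second bijection from $\Omega'_{ij}$ to $\Omega_{ij}$. We put
\[
h_{ij}(Y)=\beta\bigl(f(Z_i\cup Y)\setminus f(Z_i)\bigr),\qquad \pi_{ij}=\beta_{ij}\circ\beta^{-1},
\]
so that $f_{ij}=\pi_{ij}\circ h_{ij}$.

The algorithm has two subroutines. {\sc Describe} turns a sweep of width at most $2$ into a description of all fixed points (Lemma~\ref{describe}). {\sc Order} turns such a description into a sweep of width at most $1$ (Lemma~\ref{order}).

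\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\small
Algorithm {\em Sweep and Merge}

\smallskip
for each level of the tree, from the leaves to the root

\hspace*{0.6cm}for all blocks $[i,j]$ of this level in parallel

\hspace*{1.2cm}if $j=i+1$, then $S_{ij}\leftarrow$ the only ordering of $\Omega_{ij}$

\hspace*{1.2cm}else

\hspace*{1.8cm}let $[i,k]$ and $[k,j]$ be the two halves of $[i,j]$

\hspace*{1.8cm}$S\leftarrow S_{ik}$ followed by $S_{kj}$, \quad $h\leftarrow h_{ij}$

\hspace*{1.8cm}write $\pi_{ij}$ as a shortest product $t_s\circ\dots\circ t_1$ of transpositions

\hspace*{1.8cm}for $a=1,\dots,s$

\hspace*{2.4cm}$h\leftarrow t_a\circ h$

\hspace*{2.4cm}$S\leftarrow\mbox{\sc Order}(h,\mbox{\sc Describe}(h,S))$

\hspace*{1.8cm}$S_{ij}\leftarrow S$

return $\mbox{\sc Describe}(f,S_{0N})$
\end{minipage}}
\medskip

As a small example, let $\Omega=\{1,2,3,4\}$ and let $f$ apply the permutation $(1\,3)(2\,4)$ to every element of a set. The sweep $1,2,3,4$ has width $2$. Let $\beta_{02}$ map $3,4$ to $1,2$, and let $\beta_{24}$ be its inverse. Then $f_{02}$, $f_{24}$ and $h_{04}$ are identity maps, and $\pi_{04}=(1\,3)(2\,4)$. After the transposition $(1\,3)$ the fixed points are described by $1\to3$ and $3\to1$. The transposition $(2\,4)$ adds $2\to4$ and $4\to2$. The final sweep can be $1,3,2,4$, which has width $1$.

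We now construct the subroutines and analyse the algorithm. For fixed points, part (b) of the next fact is the known lattice property of size monotone markets \cite{Alkan,Fleiner}.

\begin{fact}\label{defect}
(a) Both $d(Y\cap Z)$ and $d(Y\cup Z)$ are at most $d(Y)+d(Z)$.\\
(b) The sets with any given defect are closed under union and intersection.
\end{fact}

\begin{proof}
By monotonicity, $f(Y\cap Z)\subseteq f(Y)\cap f(Z)$ and $f(Y\cup Z)\supseteq f(Y)\cup f(Z)$. So an element of $f(Y\cap Z)\setminus(Y\cap Z)$ lies in $f(Y)\setminus Y$ or in $f(Z)\setminus Z$. Likewise an element of $(Y\cup Z)\setminus f(Y\cup Z)$ lies in $Y\setminus f(Y)$ or in $Z\setminus f(Z)$. This proves (a).

If $\partial Y=\partial Z=\delta$, then $f(Y)\cap f(Z)$ has indicator vector $\one_{Y\cap Z}+\delta$, and $f(Y)\cup f(Z)$ has indicator vector $\one_{Y\cup Z}+\delta$. The entries of $\delta$ sum to zero. Hence in each of the two inclusions above both sides have the same size, and equality holds.
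\end{proof}

The following is an algorithmic form of Birkhoff's representation of rings of sets \cite{Birkhoff}.

\begin{fact}\label{rings}
The following can be computed in $NC$.\\
(a) For a described family, its least member containing a given $b$ and its greatest member omitting a given $a$, if they exist.\\
(b) For polynomially many described families, a description of the smallest family that includes all of them and is closed under union and intersection.\\
(c) For a described family that contains $\emptyset$ and $\Omega$, a maximal chain in it.
\end{fact}

\begin{proof}
Regard the implications as arcs and compute the transitive closure. The least member containing $b$ is the set reachable from $\{\top,b\}$, and it exists unless $\bot$ is reachable. The greatest member omitting $a$ is found symmetrically. This gives (a).

For (b), let $\cF$ be the union of the families. Take every implication that no member of $\cF$ violates; this can be tested by (a). Unions and intersections of members of $\cF$ violate none of these implications. Conversely, suppose that $Y$ violates none of them. For every $b$ contained in $Y$ and every $a$ omitted by $Y$, including $\top$ and $\bot$, some $Y_{ab}\in\cF$ contains $b$ and omits $a$. Then $Y=\bigcup_b\bigcap_aY_{ab}$.

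For (c), group together the elements that have the same least member containing them, and sort the groups by the size of that member. The unions of initial groups belong to the family, and no member of the family splits a group.
\end{proof}

\begin{lemma}\label{rough}
For every integer $g\ge1$, a sweep of width at most $2g$ can be computed in $\lceil N/g\rceil$ rounds.
\end{lemma}

\begin{proof}
We maintain a prefix $Z$ with $d(Z)\le g$, starting from $Z=\emptyset$. In one round we query $f(Z)$. We then append the elements of $f(Z)\setminus Z$, followed by arbitrary elements, until $g$ elements have been appended or $\Omega$ is exhausted. Let $Z'$ be the new prefix. If $Z\subseteq Y\subseteq Z'$, then $f(Y)$ arises from $f(Z)$ by adding at most $g$ elements, so $d(Y)\le2g$. Since $f(Z)\subseteq Z'$, we also get $d(Z')\le g$.
\end{proof}

The cycles in the next proof correspond to the rotations of Irving and Leather \cite{IL}.

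\begin{lemma}\label{order}
Given a description of the fixed points of $f$, a sweep of width at most $1$ can be computed in one round.
\end{lemma}

\begin{proof}
The sets $\emptyset$ and $\Omega$ are fixed, so Fact~\ref{rings}(c) gives a maximal chain of fixed points. Let $X\subset X'$ be consecutive in it. For each $e\in X'\setminus X$ we query $f(X+e)$. It equals $X+\sigma(e)$ for some $\sigma(e)\in X'\setminus X$.

The map $\sigma$ has a cycle $e_1,\dots,e_k$, where $\sigma(e_j)=e_{j+1}$ and $e_{k+1}=e_1$. By monotonicity and a comparison of sizes,
\[
f(X\cup\{e_1,\dots,e_j\})=X\cup\{e_2,\dots,e_{j+1}\}\qquad(1\le j\le k).
\]
For $j=k$ this says that $X\cup\{e_1,\dots,e_k\}$ is fixed, so it equals $X'$. We list $X'\setminus X$ in the order of the cycle, and then every prefix between $X$ and $X'$ has $d\le1$. All pairs $X,X'$ are treated in parallel.
\end{proof}

The next lemma is the main step. A set $Y$ is determined by $Y\cap Z$ and $Y\cup Z$, but its defect is not determined by the defects of these two sets. We show that the interaction between the two parts can still be found from polynomially many queries, asked at the same time.

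\begin{lemma}\label{glue}
Let $Z\subseteq\Omega$ be a set for which $f(Z)$ is known. Let $\cA$ be a described family of subsets of $Z$, all with defect $\delta'$. Let $\cB$ be a described family of supersets of $Z$, all with defect $\delta''$. For any vector $\delta$, a description of
\[
\cT=\{Y:\ Y\cap Z\in\cA,\ Y\cup Z\in\cB,\ \partial Y=\delta\}
\]
can be computed in one round.
\end{lemma}

\begin{proof}
For $A\subseteq Z\subseteq B$ write $A*B=A\cup(B\setminus Z)$. Both $f(Z)$ and $f(A*B)$ lie between $f(A)$ and $f(B)$. Hence there are unique sets $P\subseteq f(Z)\setminus f(A)$ and $Q\subseteq f(B)\setminus f(Z)$ such that
\begin{equation}\label{PQ}
f(A*B)=f(A)\cup P\cup\bigl(f(B)\setminus(f(Z)\cup Q)\bigr).
\end{equation}
Comparing sizes gives $|P|=|Q|$, and comparing indicator vectors gives
\[
\partial(A*B)=\partial A+\partial B-\partial Z+\one_P-\one_Q .
\]
We may therefore assume that $\delta-\delta'-\delta''+\partial Z=\one_{P_0}-\one_{Q_0}$ for disjoint sets $P_0,Q_0$, since otherwise $\cT$ is empty. For $A\in\cA$ and $B\in\cB$, we have $A*B\in\cT$ exactly when $P=P_0$ and $Q=Q_0$.

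Discard from $\cA$ the sets with $f(A)\cap P_0\ne\emptyset$, and from $\cB$ the sets with $Q_0\not\subseteq f(B)$. This does not change $\cT$. Since $\one_{f(A)}=\one_A+\delta'$ and $\one_{f(B)}=\one_B+\delta''$, these conditions concern single elements of $A$ and $B$. So the reduced families again have descriptions, and we keep the names $\cA$ and $\cB$ for them. We claim that for $A,A_1\in\cA$ and $B,B_1\in\cB$,
\begin{equation}\label{inward}
A*B\in\cT,\quad A\subseteq A_1,\quad B_1\subseteq B\qquad\Longrightarrow\qquad A_1*B_1\in\cT .
\end{equation}
To see this, let $H=f(B_1)\setminus(f(Z)\cup Q_0)$. As $Q_0\subseteq f(B_1)\setminus f(Z)$ and $|P_0|=|Q_0|$, we have $|P_0|+|H|=|B_1\setminus Z|$. By monotonicity and (\ref{PQ}),
\[
f(A*B_1)\subseteq f(A*B)\cap f(B_1)=f(A)\cup P_0\cup H .
\]
The right side has $|A*B_1|$ elements, so equality holds. Next,
\[
f(A_1*B_1)\supseteq f(A_1)\cup f(A*B_1)=f(A_1)\cup P_0\cup H .
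\]
The last three sets are disjoint, because $f(A_1)\cap P_0=\emptyset$ and both of these sets lie in $f(Z)$. Their union thus has $|A_1*B_1|$ elements, and equality holds again. So the pair $A_1,B_1$ has $P=P_0$ and $Q=Q_0$, which proves (\ref{inward}).

We now build the description. Take the implications of $\cA$ with all elements of $\Omega\setminus Z$ replaced by $\bot$, and those of $\cB$ with all elements of $Z$ replaced by $\top$. Together they describe the family of all sets $A*B$ with $A\in\cA$ and $B\in\cB$. For $a\in Z\cup\{\bot\}$, let $A_a$ be the greatest member of $\cA$ that omits $a$. For $b\in(\Omega\setminus Z)\cup\{\top\}$, let $B_b$ be the least member of $\cB$ that contains $b$. Whenever both exist, we query $f(A_a*B_b)$, and we add the implication $b\to a$ if $A_a*B_b\notin\cT$.

Consider $Y=A*B$ with $A\in\cA$ and $B\in\cB$. Let $a$ range over the elements of $Z\cup\{\bot\}$ that $Y$ omits, and $b$ over the elements of $(\Omega\setminus Z)\cup\{\top\}$ that $Y$ contains. The sets $A_a$ and $B_b$ exist, and $A=\bigcap_aA_a$ and $B=\bigcup_bB_b$. If $Y\in\cT$, then every $A_a*B_b$ is in $\cT$ by (\ref{inward}), so $Y$ violates no added implication. Conversely, if $Y$ violates no added implication, then every $A_a*B_b$ is in $\cT$. In that case
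\[
Y=\bigcup_b\bigcap_a\,(A_a*B_b)
\]
has defect $\delta$ by Fact~\ref{defect}(b), and so $Y\in\cT$.
\end{proof}

\begin{lemma}\label{describe}
Given a sweep of width at most $2$, a description of the fixed points of $f$ can be computed in $O(\log N)$ rounds.
\end{lemma}

\begin{proof}
Let $Z_0,\dots,Z_N$ be the prefixes of this sweep. We first query all $f(Z_i)$. For a fixed point $X$ and a block $[i,j]$, put $X_{ij}=(X\cup Z_i)\cap Z_j$. By Fact~\ref{defect}(a), $d(X_{ij})\le4$. So the defect of $X_{ij}$ belongs to the set $\Delta$ of vectors in $\{-1,0,1\}^\Omega$ with at most eight nonzero entries, and $\Delta$ has polynomial size.

For every block $[i,j]$ and every $\delta\in\Delta$, we compute a description of a family $\cF_{ij}^\delta$ with two properties:
\begin{enumerate}
\item[(i)] every member lies between $Z_i$ and $Z_j$ and has defect $\delta$;
\item[(ii)] if $X$ is a fixed point and $\partial X_{ij}=\delta$, then $X_{ij}\in\cF_{ij}^\delta$.
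\end{enumerate}
If $j=i+1$, we take those of the two sets $Z_i,Z_j$ that have defect $\delta$.

Otherwise let $[i,j]$ be split at $k$. For all $\delta',\delta''\in\Delta$ we apply Lemma~\ref{glue} with $Z=Z_k$, $\cA=\cF_{ik}^{\delta'}$ and $\cB=\cF_{kj}^{\delta''}$. Let $\cF_{ij}^\delta$ be the closure of all the resulting families under union and intersection; Fact~\ref{rings}(b) gives its description. Property (i) holds for each of these families, and by Fact~\ref{defect}(b) it holds for the closure. Property (ii) follows by induction, because
\[
X_{ij}\cap Z_k=X_{ik}\qquad\mbox{and}\qquad X_{ij}\cup Z_k=X_{kj}.
\]

Each level of the tree takes one round. Since $X_{0N}=X$, the family $\cF_{0N}^{0}$ consists exactly of the fixed points.
\end{proof}

\begin{theorem}\label{thm:map}
Given a conservative map on $N$ elements and a sweep of width at most $g\ge1$, Algorithm Sweep and Merge computes a description of all fixed points in $O(g\log^2N)$ rounds. The computation between two rounds is in $NC$.
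\end{theorem}

\begin{proof}
We show by induction that $S_{ij}$ is a sweep of width at most $1$ for $f_{ij}$. This is clear if $j=i+1$. Let $[i,j]$ be split at $k$. For $Y\subseteq\Omega_{ik}$ and $Y'\subseteq\Omega_{kj}$ the definitions give
\[
h_{ij}(Y)=f_{ik}(Y),\qquad h_{ij}(\Omega_{ik}\cup Y')=\Omega_{ik}\cup f_{kj}(Y').
\]
Hence $S_{ik}$ followed by $S_{kj}$ has width at most $1$ for $h_{ij}$.

Composing a conservative map with a transposition gives a conservative map, and it exchanges at most one element of every image. So after $h\leftarrow t_a\circ h$ the sweep $S$ has width at most $2$. By Lemmas~\ref{describe} and~\ref{order}, the next instruction brings the width back to at most $1$ in $O(\log N)$ rounds. At the end of the loop $h=\pi_{ij}\circ h_{ij}=f_{ij}$, which completes the induction. The final call of {\sc Describe} is then correct by Lemma~\ref{describe}.

It remains to count the transpositions. An element of $\Omega'_{ij}\setminus\Omega_{ij}$ lies in $f(Z_j)\setminus Z_j$ or in $Z_i\setminus f(Z_i)$. Thus $\beta_{ij}$ moves at most $2g$ elements, and the same holds for $\beta_{ik}$ and $\beta_{kj}$. So $\pi_{ij}$ moves at most $6g$ elements, and $s\le6g$. Each of the $O(\log N)$ levels therefore takes $O(g\log N)$ rounds.

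After one initial round for the sets $f(Z_i)$, a query to any of the maps $h$ is a single query to $f$. All other computation consists of sorting, operations on sets and permutations, and transitive closures, on polynomially many objects of polynomial size.
\end{proof}

\begin{theorem}\label{thm:market}
Let the choice functions be substitutable and size monotone. The stable matching found by deferred acceptance, and a description of the fixed points of $F$ and hence of all stable matchings, can be computed deterministically in $O(\min\{\sqrt m\log m,\ n\log^2m\})$ rounds. The computation between two rounds is in $NC$.
\end{theorem}

\begin{proof}
We may assume $n\ge1$. Let $f$ be the map (\ref{pad}). It has $N=2m+n\le4m$ elements, and after one initial round a query to $f$ is one query to each choice function. Lemma~\ref{rough} with $g=\lceil\sqrt N/\log N\rceil$, followed by Theorem~\ref{thm:map}, takes $O(\sqrt m\log m)$ rounds.

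For the second bound we need no queries to find a sweep. List $\Gamma$ first, and then the two copies of each contract next to each other. If $Y=(R,R)$, then $F(Y)\setminus Y$ is a copy of $C_U(E\setminus R)$, so $d(Y\cup S)\le3n$ for every $S\subseteq\Gamma$. Adding one element to a set increases $d$ by at most $1$. Hence this sweep has width at most $3n+1$, and Theorem~\ref{thm:map} takes $O(n\log^2m)$ rounds.

In the resulting description we replace the elements of $\Gamma[p]$ by $\top$ and the other elements of $\Gamma$ by $\bot$. This describes the fixed points of $F$, which give all stable matchings by Fact~\ref{fixed}. The least fixed point is found by Fact~\ref{rings}(a).
\end{proof}

\section{Lower bounds}

Both bounds hide information that can be uncovered only one layer per round. This approach goes back to Karp, Upfal and Wigderson \cite{KUW}, and the loss of a square root per layer also appears in \cite{CCK}. A related oracle argument for comparator circuits, with gates that need not be monotone, is given in \cite{CFL}.

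A {\bf chain market} has firms $1,\dots,r$ on one side and disjoint layers $L_0,\dots,L_r$ of workers on the other. A worker takes at most one job. The workers of $L_i$ rank firm $i$ first and firm $i+1$ second, omitting a firm that does not exist, and they accept no other firm. We identify the contracts of firm $i$ with the workers of $L_{i-1}\cup L_i$ and denote its choice function by $C_i$. Put
\[
R_0=L_0,\qquad R_i=L_i\setminus C_i(R_{i-1}\cup L_i).
\]

\begin{fact}\label{chain}
If all $C_i$ are substitutable and satisfy (\ref{irc}), then in every stable matching firm $i$ employs $C_i(R_{i-1}\cup L_i)$. In particular, the unemployed workers of $L_r$ form the set $R_r$.
\end{fact}

\begin{proof}
By induction, the set $M_i$ of employees of firm $i$ lies in $A=R_{i-1}\cup L_i$, and every $e\in A\setminus M_i$ would gain by joining firm $i$. By stability, $e\notin C_i(M_i+e)$. Substitutability gives $C_i(A)\subseteq M_i$, and then (\ref{irc}) gives $C_i(A)=C_i(M_i)=M_i$.
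\end{proof}

In our instances each of the layers $L_1,\dots,L_r$ has an independent random {\bf secret}, and $C_i$ depends only on the secrets of $L_{i-1}$ and $L_i$. Everything else is known to the algorithm. Each query to a firm also has a {\bf default answer}, which does not depend on any secret.

\begin{lemma}\label{hide}
Suppose that for every fixed query to a firm $i\ge2$, the default answer is wrong with probability at most $\varepsilon$. Consider a randomized algorithm with at most $r-1$ rounds and at most $q$ queries. Except with probability $qr\varepsilon$, its output equals a random variable that is independent of the secret of $L_r$.
\end{lemma}

\begin{proof}
Simulate the algorithm so that in round $t$ the firms $1,\dots,t$ answer correctly and the others give default answers. The queries of round $t$ then depend only on the algorithm's random bits and on the secrets of $L_1,\dots,L_{t-1}$. They are therefore independent of $C_i$ for every $i>t$. A query to the side of the firms consists of one query to each firm, so some default answer is wrong with probability at most $qr\varepsilon$. If none is wrong, the simulation agrees with the real run. The output of the simulation does not depend on the secret of $L_r$.
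\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that a randomized algorithm makes at most $q\ge m$ queries in total and finds a stable matching with probability at least $\frac12$ in every instance with at most $m$ contracts. Then it needs $\Omega((m/\log q)^{1/3})$ rounds. This holds even if every agent chooses greedily from a known ranking subject to at most three quotas.
\end{theorem}

\begin{proof}
Put $\lambda=\lceil\ln(100qm)\rceil$, $\tau=8(r+1)\lambda$ and $w=8(r+1)\tau$, so that $\tau^2/w=\lambda$. Let $r$ be the largest integer with $2wr\le m$. We may assume that $m/\log q$ is large, and then $r=\Theta((m/\log q)^{1/3})$.

Every worker has a type, $0$ or $1$. The layer $L_0$ has $w/2$ workers, all of type $1$. Every other layer has $w$ workers, whose types are independent and uniform and form its secret. There are at most $2wr$ contracts. Firm $i$ has a known ranking in which $L_{i-1}$ precedes $L_i$. It goes through its applicants in this order and hires each one it can, subject to at most $w$ workers in total and at most $w/2+\tau$ of each type. This is the greedy algorithm for a laminar matroid, so $C_i$ is substitutable and size monotone.

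The default answer consists of the first $w$ applicants, or of all applicants if there are fewer. It is correct unless it contains more than $w/2+\tau$ workers of one type. By Hoeffding's inequality, Lemma~\ref{hide} applies with $\varepsilon=2e^{-2\lambda}$. By the same inequality, except with probability $2re^{-2\lambda}$, each of $L_1,\dots,L_r$ has at least $w/2-\tau$ workers of each type. Assume that this is so.

Let $a_i$ be the number of workers of type $1$ in $R_i$. We claim that $|R_i|=w/2$ and $a_i\ge w/2-2\tau i$. This holds for $i=0$. Suppose that it holds for $i-1$. Firm $i$ has $3w/2$ applicants and hires all of $R_{i-1}$. It reaches its total quota $w$: if the quota of one type fills up, there are still at least $w/2-\tau$ applicants of the other type. Hence it hires $w/2$ workers of $L_i$, and $|R_i|=w/2$. At most $w/2+\tau-a_{i-1}$ of these hires have type $1$, so
\[
a_i\ge(w/2-\tau)-(w/2+\tau-a_{i-1})=a_{i-1}-2\tau .
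\]
This proves the claim.

By Fact~\ref{chain}, a correct output identifies the set $R_r\subseteq L_r$. It has $w/2$ workers, and at least $w/2-2\tau r=w/4+2\tau$ of them have type $1$. A set chosen independently of the types in $L_r$ has these two properties with probability at most $e^{-16\lambda}$. By Lemma~\ref{hide}, an algorithm with fewer than $r$ rounds is thus correct with probability at most
\[
2qre^{-2\lambda}+2re^{-2\lambda}+e^{-16\lambda}<\tfrac12 .
\]
\end{proof}

\begin{theorem}\label{thm:nolad}
If the choice functions are only required to be substitutable and to satisfy (\ref{irc}), then an algorithm as in Theorem~\ref{thm:lower} needs $\Omega(m/\log q)$ rounds.
\end{theorem}

\begin{proof}
Let $\lambda$ be as above, $k=4\lambda$ and $r=\lfloor m/(2k)\rfloor$. The layer $L_0=T_0$ has $k/2$ workers. Every other layer $L_i$ has $k$ workers, and its secret is a uniformly random subset $T_i$ of size $k/2$.

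Firm $i$ hires the whole set $X$ of its applicants from $L_{i-1}$. Of its applicants from $L_i$, it rejects everybody if $|X|>k/2$, it rejects the members of $T_i$ if $X=T_{i-1}$, and otherwise it rejects nobody. The rejected set grows with the set of applicants, and removing rejected applicants does not change $X$. So $C_i$ is substitutable and satisfies (\ref{irc}). By induction, $R_i=T_i$ for all $i$.

The default answer is the one obtained by ignoring the case $X=T_{i-1}$. Lemma~\ref{hide} applies with $\varepsilon=1/\binom{k}{k/2}\le e^{-\lambda}$. By Fact~\ref{chain}, a correct output identifies $T_r$. Hence an algorithm with fewer than $r$ rounds is correct with probability at most $(qr+1)e^{-\lambda}<\frac12$.
\end{proof}

\section{Extension to preferences with ties}

Suppose that each side has a matroid on $E$, accessed by rank queries, and a known ranking of $E$ that may contain ties. Let $M$ be independent in both matroids. A side {\bf wants} a contract $e\notin M$ if $M+e$ is independent in its matroid, or if $M+e-e'$ is independent for some $e'\in M$ that it ranks strictly below $e$. The set $M$ is {\bf stable} if no contract is wanted by both sides. We look for a stable set of maximum size. With two partition matroids this is the stable $b$-matching problem with ties considered in \cite{Paluch}. Here $n$ denotes the sum of the ranks of the two matroids.

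If there are no ties, let $C_v(A)$ consist of the contracts $e\in A$ that are not spanned, in the matroid of side $v$, by the contracts of $A$ ranked above $e$. This choice function is substitutable. It is size monotone because $|C_v(A)|$ is the rank of $A$, and it can be evaluated in one round of rank queries. The stable sets are exactly the stable matchings for $C_U$ and $C_W$ \cite{Fleiner}.

Ties are removed by the following construction of Yokoi \cite{Yokoi}, which Cs\'aji, Kir\'aly and Yokoi \cite{CKY} analysed for arbitrary matroids. Replace each contract $e$ by three copies $x_e,y_e,z_e$ that are parallel in both matroids. Side $U$ goes through its ties from best to worst, listing for each tie first its $x$-copies and then its $y$-copies. After that it lists all $z$-copies, again from the best tie to the worst. The remaining ties are broken by a fixed order of $E$. Side $W$ does the same with the roles of $x$ and $z$ exchanged. It is proved in \cite{CKY} that every stable set of the new instance projects to a stable set of the original one whose size is at least $\frac23$ of the maximum.

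\begin{theorem}\label{thm:ties}
For two matroids and rankings with ties, a stable set of at least $\frac23$ of the maximum size can be found deterministically in $O(\min\{\sqrt m\log m,\ n\log^2m\})$ rounds of rank queries. If the ranks can be computed in $NC$, as they can for $b$-matchings, then the algorithm runs in parallel time $\min\{\sqrt m,n\}\,(\log m)^{O(1)}$ with polynomially many processors.
\end{theorem}

\begin{proof}
The new instance has $3m$ contracts, no ties and the same value of $n$. Its rankings are obtained by sorting, and the rank of a set of copies is the rank of its projection. We apply Theorem~\ref{thm:market} to it and return the projection of the stable matching found.
\end{proof}

\end{document}
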